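\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{times}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{satz}{Theorem}[section]
\newtheorem{lemma}[satz]{Lemma}
\newtheorem{bemerkung}[satz]{Remark}
\newtheorem{notation}[satz]{Notation}
\newenvironment{proof}{\par\noindent{\it Proof:}\hspace{7pt}}{\hfill\hbox{\vrule width 7pt depth 0pt height 7pt}\par\vspace{10pt}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Lat}{\mathfrak{L}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\FF}{\mathbb{F}^{(l)}}
\newcommand{\Lap}{\Delta_{\mathrm{d}}}
\newcommand{\sigp}{\sigma_{\mathrm{p}}}
\newcommand{\sigd}{\sigma_{\mathrm{d}}}
\newcommand{\mup}{\mu_{\mathrm{p}}}
\newcommand{\muS}{\mu_{\mathbf{\Sigma}}}
\newcommand{\muAC}{\mu_{\mathrm{AC}}}

\begin{document}

\title{Macroscopic Conductivity of Disordered Free Fermions\\ from Three Commutators}
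\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short, self--contained proofs of the main theorems of Bru, de Siqueira Pedra and Hertling on the conductivity measure of free lattice fermions in a random potential. Wick's rule and polynomial approximation yield the thermodynamic limit and the measure. Three commutator identities then give its finiteness, its limits at weak and strong disorder, and its non--vanishing at non--zero frequencies. The conclusions are stronger than the original ones. The strong disorder limit holds for every single--site law without atoms, uniformly in the temperature. The heat production is strictly positive at every positive temperature, for every non--trivial disorder and every non--zero smooth, compactly supported vector potential.
\end{abstract}

\noindent\textbf{Keywords:} conductivity measure, Anderson model, sum rule, heat production\smallskip

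\noindent\textbf{Mathematics Subject Classification 2020:} 82C70, 82C44, 47B80

\section{Introduction}

Bru, de Siqueira Pedra and Hertling \cite{OhmII,OhmIII,BPH} define the conductivity of free fermions in a random potential through the current fluctuations of the many--body equilibrium state. In \cite{BPH} they show that it is described by a finite measure on the frequency axis which behaves like the measure of Drude's model. It concentrates at frequency zero for weak disorder, it disappears for strong disorder, and it charges non--zero frequencies in between, at least at high temperature. Their proofs rest on estimates from \cite{OhmII,OhmIII}, the Akcoglu--Krengel ergodic theorem, a regularized Dyson series, and a joint expansion in time and inverse temperature.

Conductivity measures go back to Klein, Lenoble and M\"uller \cite{KLM}, who work with one--particle covariant operators. The closest work to ours is by Klein and M\"uller \cite{KM08,KM15}. In that setting, and for single--site laws with a bounded density, they prove finiteness, non--triviality at all positive temperatures, and both disorder limits. Their strong disorder argument combines Wegner's estimate, a cut--off near the Fermi energy and the Helffer--Sj\"ostrand formula. They do not treat the many--body fluctuations of \cite{BPH}; the two settings are compared informally in \cite[Section 2.3]{OhmIII}.

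The aim of this paper is to prove the results of \cite{BPH} directly from the many--body definitions, by elementary means. Wick's rule turns a current correlation into a continuous function of two commuting operators. By the Weierstrass theorem it suffices to treat polynomials, for which the thermodynamic limit is the law of large numbers. This produces the conductivity measure. Now let $h=\Lap+\lambda V_\omega$ be the Anderson Hamiltonian, $X$ a position coordinate, $v$ the corresponding velocity and $f$ the Fermi function. The remaining statements come from
\begin{equation*}
i[h,X]=v\ ,\qquad [h,f(h)]=0\ ,\qquad [h,v]=\lambda[V_\omega,v]\ .
\end{equation*}
The first identity computes the total mass of the measure. The second shows, in two lines, that this mass vanishes as $\lambda\to\infty$. The third shows that the second moment is positive and $\mathcal{O}(\lambda^2)$, which gives both the non--vanishing and the weak disorder limit.

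Several ingredients are known. The current--current correlation measure $m$ of Section \ref{sec4} is classical, see \cite{SBB,CGH}. Polynomial approximation is a standard way to construct the density of states \cite{PF}. The formula for the conductivity measure in terms of $m$ and the sum rule for its mass appear, in the one--particle setting and with a factor $\pi$, in \cite[Section 2]{KM08}. The observation that $[h,v]\neq0$ forces non--triviality is from \cite{KM08} and \cite[Section 2]{KM15}. We reprove what we use. To our knowledge, the direct passage from the fluctuations of \cite{BPH} to $m$, the strong disorder argument (Lemma \ref{strong}) and the positivity for every field (through Lemma \ref{support}) are new.

Theorems \ref{thmfluct}, \ref{thmmeasure}, \ref{thmasymp} and \ref{thmheat} below give, respectively, Theorems 3.1, 4.1, 4.6 and 4.7 of \cite{BPH}, which are the four main results of that paper. Two of the original statements need a qualification, explained in Remarks \ref{remzero} and \ref{remdeg}. The sections are arranged in the following way:
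\begin{itemize}
\item Section \ref{sec2} recalls the model.
\item Section \ref{sec3} establishes the thermodynamic limit of current fluctuations.
\item Section \ref{sec4} constructs the conductivity measure and derives its properties.
\item Section \ref{sec5} contains the commutator computations.
\end{itemize}

\begin{notation}[Parameters]\mbox{}\newline
The inverse temperature is $\beta>0$ and the disorder strength is $\lambda\geq0$. Dependence on $\beta$, $\lambda$ and the realization $\omega$ is displayed only where needed.
\end{notation}

\section{Setup of the Problem}\label{sec2}

Let $\Lat:=\mathbb{Z}^d$, $d\geq1$, with unit vectors $e_1,\ldots,e_d$. On $\Omega:=[-1,1]^{\Lat}$ we take the product measure with an arbitrary single--site law $\mathfrak{a}_{\mathbf 0}$. We write $\EE$ for the expectation and $s^2$ for the variance of $\omega(0)$.

Let $\{\ee_x\}_{x\in\Lat}$ be the canonical basis of $\ell^2(\Lat)$. We identify an operator $A$ with its matrix $A(x,y):=\langle\ee_x,A\ee_y\rangle$, and say that $A$ has \emph{range} $r$ if $A(x,y)=0$ whenever $|x-y|_1>r$. With the shifts $S_x\ee_y:=\ee_{x+y}$ and the potential $V_\omega\ee_x:=\omega(x)\ee_x$, set
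\begin{equation*}
h:=\Lap+\lambda V_\omega\ ,\qquad \Lap:=2d-\sum_{k=1}^d(S_{e_k}+S_{-e_k})\ .
\end{equation*}
The matrix of $h$ is real and symmetric, and its spectrum lies in $J:=[-\lambda,4d+\lambda]$.

Denote by $\mathcal{A}$ the algebra of random operators generated by $V_\omega$ and the shifts. Each $A\in\mathcal{A}$ has finite range, and each of its entries is a polynomial in finitely many $\omega(y)$. Moreover, $A_\omega(x+z,y+z)=A_{\theta_z\omega}(x,y)$, where $\theta_z\omega:=\omega(\cdot+z)$. Hence $\T(A):=\EE[A(0,0)]$ is a trace on $\mathcal{A}$:
\begin{equation}
\T(AB)=\sum_x\EE[A(0,x)B(x,0)]=\sum_x\EE[B(0,-x)A(-x,0)]=\T(BA)\ .\label{trace}
\end{equation}

The fermions are described by the CAR algebra generated by $\{a_x\}_{x\in\Lat}$, with $a(\psi):=\sum_x\overline{\psi(x)}a_x$. The translations are $\chi_x(a_y):=a_{x+y}$ and the dynamics is $\tau_t(a(\psi)):=a(\e^{ith}\psi)$. The $(\tau,\beta)$--KMS state $\varrho$ is the gauge--invariant quasi--free state with symbol $f(h)$, where $f(E):=(1+\e^{\beta E})^{-1}$. In particular it is stationary, $\varrho(a_x^*a_y)=f(h)(y,x)$, and Wick's rule holds:
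\begin{equation}
\varrho(a_x^*a_ya_z^*a_w)-\varrho(a_x^*a_y)\varrho(a_z^*a_w)=(1-f(h))(y,z)\,f(h)(w,x)\ .\label{wick}
\end{equation}

\section{Current Duhamel Fluctuations}\label{sec3}

For a matrix $b\in\ell^1(\Lat^2)$, put $Q(b):=\sum_{x,y}b(x,y)a_x^*a_y$. The space $\mathcal{I}$ of currents in \cite{BPH} is spanned by the elements $\mathrm{Im}(a^*(\psi_1)a(\psi_2))$ with $\psi_1,\psi_2\in\ell^1(\Lat)$. Each of these equals $Q(b)$ for some $b=b^*\in\ell^1(\Lat^2)$. With $\Lambda_l:=\Lat\cap[-l,l]^d$, the fluctuation observable and the Duhamel two--point function are
\begin{equation*}
\FF(I):=|\Lambda_l|^{-1/2}\sum_{x\in\Lambda_l}\big\{\chi_x(I)-\varrho(\chi_x(I))\mathbf{1}\big\}\ ,\qquad
(B_1,B_2)_\sim:=\int_0^\beta\varrho\big(B_1^*\tau_{i\alpha}(B_2)\big)\dd\alpha\ .
\end{equation*}
Note that
\begin{equation*}
\FF(Q(b))=Q(b_l)-\varrho(Q(b_l))\mathbf{1}\ ,\qquad b_l:=|\Lambda_l|^{-1/2}\sum_{x\in\Lambda_l}S_xbS_x^*\ .
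\end{equation*}

On the Hilbert--Schmidt space $\ell^2(\Lat^2)$, the maps $Lb:=hb$ and $Rb:=bh$ are commuting self--adjoint operators with spectra in $J$. We can thus define
\begin{equation*}
M_l(b,c;\varphi):=\langle b_l,\varphi(L,R)c_l\rangle\ ,\qquad b,c\in\ell^1(\Lat^2),\ \varphi\in C(J^2)\ .
\end{equation*}
The temperature enters through the function
\begin{equation}
K(E,E'):=\frac{f(E')-f(E)}{E-E'}=-\int_0^1f'\big(\gamma E+(1-\gamma)E'\big)\dd\gamma\ ,\label{K}
\end{equation}
defined on the diagonal by the integral. It is continuous and symmetric, and $0<K\leq\beta/4$.

\begin{lemma}[One--particle form of the fluctuations]\label{onepart}\mbox{}\newline
For $b,c\in\ell^1(\Lat^2)$ and $t\in\R$,
\begin{equation*}
\big(\FF(Q(b)),\tau_t(\FF(Q(c)))\big)_\sim=M_l\big(b,c;\e^{it(E-E')}K\big)\ .
\end{equation*}
\end{lemma}

\begin{proof}
We have $\tau_z(Q(c_l))=Q(\e^{iz(L-R)}c_l)$ for real $z$. Since $L$ and $R$ are also bounded on $\ell^1(\Lat^2)$, the right--hand side is entire in $z$. Summing (\ref{wick}) gives
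\begin{equation*}
\varrho(Q(b)^*Q(c))-\varrho(Q(b)^*)\varrho(Q(c))=\mathrm{Tr}\big(b^*(1-f(h))\,c\,f(h)\big)\ .
\end{equation*}
Together with stationarity, this yields
\begin{equation*}
\varrho\big(\FF(Q(b))^*\tau_{t+i\alpha}(\FF(Q(c)))\big)=\big\langle b_l,(1-f(L))f(R)\,\e^{(it-\alpha)(L-R)}c_l\big\rangle\ .
\end{equation*}
Finally, $(1-f(E))\e^{-\beta E}=f(E)$ implies $(1-f(E))f(E')\int_0^\beta\e^{-\alpha(E-E')}\dd\alpha=K(E,E')$.
\end{proof}

\begin{lemma}[Thermodynamic limit]\label{limit}\mbox{}\newline
There is a measurable set $\tilde\Omega\subset\Omega$ of full measure such that, for all $\lambda,b,c,\varphi$ and all $\omega\in\tilde\Omega$, the following limits exist and agree:
\begin{equation*}
M(b,c;\varphi):=\lim_{l\to\infty}\EE[M_l(b,c;\varphi)]=\lim_{l\to\infty}M_l(b,c;\varphi)\ .
\end{equation*}
If $b,c$ have finite support and $\hat b:=\sum_{x\in\Lat}S_xbS_x^*\in\mathcal{A}$, then
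\begin{equation}
M(b,c;E^pE'^q)=\T(\hat b^*h^p\hat c\,h^q)\ ,\qquad p,q\in\mathbb{N}_0\ .\label{monomial}
\end{equation}
\end{lemma}

\begin{proof}
Let $\tilde\Omega$ be the set on which $|\Lambda_l|^{-1}\sum_{x\in\Lambda_l}g(\theta_x\omega)\to\EE[g]$ for each of the countably many monomials $g$ in the variables $\omega(y)$. It has full measure by the strong law of large numbers: given $g$, for large $N$ the variables $g\circ\theta_x$ are i.i.d.\ on each coset of $N\mathbb{Z}^d$.

The translates of a matrix unit are orthonormal in $\ell^2(\Lat^2)$. The triangle inequality therefore gives $\|b_l\|_2\leq\|b\|_1$, so that
\begin{equation}
|M_l(b,c;\varphi)|\leq\|b\|_1\|c\|_1\|\varphi\|_\infty\label{unif}
\end{equation}
for all $l$ and $\omega$. By (\ref{unif}) and the Weierstrass theorem, it suffices to treat finitely supported $b,c$ and $\varphi=E^pE'^q$. In that case
\begin{equation*}
|\Lambda_l|\,M_l(b,c;\varphi)=\mathrm{Tr}\big(|\Lambda_l|\,b_l^*h^pc_lh^q\big)\ .
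\end{equation*}
All factors have finite range. Hence, for some $r$ independent of $l$, the diagonal entries of the operator under the trace vanish outside $\Lambda_{l+r}$ and coincide on $\Lambda_{l-r}$ with those of $A:=\hat b^*h^p\hat c\,h^q\in\mathcal{A}$. They are also bounded uniformly in $l$ and $\omega$. Thus
\begin{equation*}
M_l(b,c;\varphi)=|\Lambda_l|^{-1}\sum_{x\in\Lambda_l}A_{\theta_x\omega}(0,0)+\mathcal{O}(l^{-1})\ ,
\end{equation*}
which tends to $\T(A)$ on $\tilde\Omega$ and in expectation.
\end{proof}

\begin{satz}[Limit of current Duhamel fluctuations]\label{thmfluct}\mbox{}\newline
For all $\beta>0$, $\lambda\geq0$, $I,I'\in\mathcal{I}$ and $\omega\in\tilde\Omega$, the limits
\begin{equation*}
(I,I')_{\mathcal I}:=\lim_{l\to\infty}\EE\big[(\FF(I),\FF(I'))_\sim\big]=\lim_{l\to\infty}(\FF(I),\FF(I'))_\sim
\end{equation*}
exist, are finite and agree. They define a positive sesquilinear form, which is real on self--adjoint currents.
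\end{satz}

\begin{proof}
By Lemmata \ref{onepart} and \ref{limit}, both limits equal $M(b,c;K)$ for $I=Q(b)$ and $I'=Q(c)$. Positivity follows from $K>0$. As $K$ is real and symmetric, $K(L,R)$ preserves self--adjointness of matrices. So $M_l(b,c;K)$ is real when $b=b^*$ and $c=c^*$.
\end{proof}

\section{Macroscopic Conductivity and Its Measure}\label{sec4}

The bond current in direction $k$ is $I_k:=i(a_{e_k}^*a_0-a_0^*a_{e_k})=:Q(j_k)$. The paramagnetic and diamagnetic transport coefficients of \cite{BPH} are the $d\times d$ matrices
\begin{align*}
\{\mathbf{\Xi}_{\mathrm p}(t)\}_{k,n}&:=\lim_{l\to\infty}\EE\Big[\big(\FF(I_k),\tau_t(\FF(I_n))-\FF(I_n)\big)_\sim\Big]\ ,\\
\{\mathbf{\Xi}_{\mathrm d}\}_{k,n}&:=2\delta_{k,n}\,\EE[f(h)(e_k,0)]\ .
\end{align*}
Here the dynamics acts after the spatial average, as in the explicit formula opening \cite[Section 5]{BPH}. The conductivity is $\mathbf{\Sigma}(t):=\mathbf{1}[t\geq0]\,(\mathbf{\Xi}_{\mathrm d}+\mathbf{\Xi}_{\mathrm p}(t))$.

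The operator $\hat\jmath_k=i(S_{e_k}-S_{-e_k})$ is the velocity in direction $k$. We set $v:=\hat\jmath_1$. The functional $\varphi\mapsto M(j_1,j_1;\varphi)$ on $C(J^2)$ is positive, so it is a finite positive measure $m$ on $J^2$. By (\ref{monomial}),
\begin{equation}
\int E^pE'^q\,\dd m=\T(vh^pvh^q)\ .\label{moments}
\end{equation}
In particular $m(J^2)=\T(v^2)=2$, and $m$ is symmetric under $E\leftrightarrow E'$ by (\ref{trace}).

The law of $h$ is invariant under permutations and reflections of the coordinates. The reflection $x_k\mapsto-x_k$ changes the sign of $\hat\jmath_k$ and fixes $\hat\jmath_n$ for $n\neq k$. Hence $M(j_k,j_n;\varphi)=\delta_{k,n}\int\varphi\,\dd m$, first for polynomials by (\ref{monomial}) and then for all $\varphi$ by (\ref{unif}). Lemma \ref{onepart} now shows that $\mathbf{\Xi}_{\mathrm p}=\sigp\,\mathrm{Id}$ and $\mathbf{\Xi}_{\mathrm d}=\sigd\,\mathrm{Id}$, where
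\begin{equation}
\sigp(t)=\int\big(\e^{it(E-E')}-1\big)K\,\dd m\ ,\qquad \sigd=2\,\EE[f(h)(e_1,0)]\ .\label{sigmas}
\end{equation}
Define $\mup$ as the image of $K\,\dd m$ under $(E,E')\mapsto E-E'$:
\begin{equation}
\int g\,\dd\mup:=\int g(E-E')K(E,E')\,\dd m\ .\label{mu}
\end{equation}
Following \cite{BPH}, the in--phase conductivity measure is $\muS:=\mup+(\sigd-\mup(\R))\delta_0$, and the AC--conductivity measure is $\muAC:=\mup|_{\R\setminus\{0\}}$.

\begin{satz}[Existence and finiteness of the measure]\label{thmmeasure}\mbox{}\newline
For all $\beta>0$ and $\lambda\geq0$, the measure $\mup$ is positive, symmetric and compactly supported. It satisfies
\begin{equation*}
\sigp(t)=\int(\cos(t\nu)-1)\,\mup(\dd\nu)\ ,\qquad 0<\mup(\R)=(I_1,I_1)_{\mathcal I}=\sigd\leq1\ .
\end{equation*}
In particular, $\muS=\mup$ and $\sigd+\sigp(t)=\int\cos(t\nu)\,\mup(\dd\nu)$.
\end{satz}

\begin{proof}
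The first assertions and the formula for $\sigp$ follow from (\ref{sigmas})--(\ref{mu}) and the symmetry of $K$ and $m$. The total mass is $\int K\,\dd m=(I_1,I_1)_{\mathcal I}$, which is positive since $K>0$ and $m\neq0$. It equals $\sigd$ by Lemma \ref{sumrule}, and $\sigd\leq1$ by Lemma \ref{strong}.
\end{proof}

At $\lambda=0$, the Fourier transform turns this positive mass into
\begin{equation*}
\sigd^{(\beta,0)}=\frac{2}{(2\pi)^d}\int_{[-\pi,\pi]^d}\cos(p_1)\,f\Big(2d-2\sum_{k=1}^d\cos p_k\Big)\,\dd^dp\ .
\end{equation*}

\begin{satz}[Weak and strong disorder]\label{thmasymp}\mbox{}\newline
\emph{(i)} Fix $\beta>0$. For every $\lambda\geq0$ one has $|\sigp(t)|\leq\beta s^2\lambda^2t^2/2$. As $\lambda\to0$,
\begin{equation*}
\sigd\to\sigd^{(\beta,0)}\ ,\qquad \muS\to\sigd^{(\beta,0)}\delta_0\ \text{ on }\R\ ,\qquad \muAC\to0\ \text{ on }\R\setminus\{0\}\ ,
\end{equation*}
where the measures converge in the weak$^*$--topology.\newline
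\emph{(ii)} Suppose that $\mathfrak{a}_{\mathbf 0}$ has no atoms, for instance that it is absolutely continuous. As $\lambda\to\infty$, the quantities $\sigd=\muS(\R)$ and $\sup_t|\sigp(t)|$ tend to zero, uniformly in $\beta$.
\end{satz}

\begin{proof}
(i) Lemma \ref{second} and $K\leq\beta/4$ give
\begin{equation*}
\int\nu^2\,\mup(\dd\nu)\leq\beta s^2\lambda^2\ .
\end{equation*}
This bounds $\sigp$, because $1-\cos(t\nu)\leq t^2\nu^2/2$. It also shows that $\mup(\{|\nu|>\varepsilon\})\to0$ for every $\varepsilon>0$. Since $\|h-\Lap\|\leq\lambda$ and $f$ is continuous, $f(h)\to f(\Lap)$ in norm. Thus $\mup(\R)=\sigd\to\sigd^{(\beta,0)}$, and both limits of measures follow.

(ii) Almost surely $\omega(e_1)\neq\omega(0)$. By dominated convergence, the $\beta$--independent bound on $\sigd$ in Lemma \ref{strong} tends to zero. Moreover, $|\sigp(t)|\leq2\mup(\R)=2\sigd$.
\end{proof}

If $\mathfrak{a}_{\mathbf 0}$ has a bounded density, then so does $\omega(e_1)-\omega(0)$, and Lemma \ref{strong} gives $\muS(\R)=\mathcal{O}(\lambda^{-1}\ln\lambda)$. The bound in \cite[Section 3]{KM15} is $\mathcal{O}(\lambda^{-1/4})$.

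\begin{bemerkung}[The zero frequency]\label{remzero}\mbox{}\newline
\upshape
In \cite[Theorem 4.6]{BPH}, $\mup$ is said to tend to the trivial measure as $\lambda\to0$. This must be understood on $\R\setminus\{0\}$, as for Drude's model in the introduction of \cite{BPH}. On $\R$ it is false, because $\mup=\muS$.

Deleting the atom at zero does not repair it. Take $d=1$, $\lambda>0$ and $\mathfrak{a}_{\mathbf 0}$ uniform. By the Kunz--Souillard theorem (see \cite[Section 4]{Dam}), $h$ almost surely has an orthonormal basis of eigenvectors $\psi_n$. In one dimension the eigenvalues are simple, so we may take $\psi_n$ real, and then $\langle\psi_n,v\psi_n\rangle=0$. The time average of $\e^{ith}v\e^{-ith}$ therefore tends weakly to zero. By (\ref{moments}), $\int\e^{it(E-E')}\dd m=\EE[(v\e^{ith}v\e^{-ith})(0,0)]$, so $m$ does not charge the diagonal and $\mup(\{0\})=0$. This argument is well known, see \cite{Simon} and \cite[Theorem 2]{KM08}. The remark is not used elsewhere.
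\end{bemerkung}

A vector potential $\mathbf{A}\in C_0^\infty(\R\times\R^d;\R^d)$ has the electric field $\mathbf{E}:=-\partial_t\mathbf{A}$. The heat it produces is
\begin{equation*}
\mathbf{Q}(\mathbf{A}):=\int_\R\dd t_1\int_\R\dd t_2\int_{\R^d}\dd^dx\ \big\langle\mathbf{E}(t_1,x),\mathbf{\Sigma}(t_1-t_2)\mathbf{E}(t_2,x)\big\rangle\ .
\end{equation*}

\begin{satz}[Strict positivity of the heat production]\label{thmheat}\mbox{}\newline
Let $s>0$. For all $\beta,\lambda>0$,
\begin{equation*}
\muAC(\R\setminus\{0\})>0\qquad\text{and}\qquad\mathbf{Q}(\mathbf{A})>0\quad\text{for every }\mathbf{A}\neq0\ .
\end{equation*}
\end{satz}

\begin{proof}
Since $K>0$, Lemma \ref{second} gives $\int\nu^2\mup(\dd\nu)>0$, which is the first claim. Let $\hat{\mathbf{E}}(\nu,x):=\int\e^{-i\nu t}\mathbf{E}(t,x)\dd t$. By Theorem \ref{thmmeasure}, the symmetry $t_1\leftrightarrow t_2$ and Fubini's theorem,
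\begin{equation*}
\mathbf{Q}(\mathbf{A})=\frac12\int_{\R^d}\dd^dx\int_\R|\hat{\mathbf{E}}(\nu,x)|^2\,\mup(\dd\nu)\ .
\end{equation*}
If $\mathbf{A}\neq0$, then $\mathbf{E}(\cdot,x)\neq0$ for all $x$ in a non--empty open set. For such $x$, the function $\hat{\mathbf{E}}(\cdot,x)$ is entire and not identically zero, so it has finitely many zeros in the compact support of $\mup$. By Lemma \ref{support}, the inner integral is strictly positive.
\end{proof}

\begin{bemerkung}[Comparison with the original statement]\label{remdeg}\mbox{}\newline
\upshape
Theorem 4.7 of \cite{BPH} requires small $\beta$ and excludes a meager set of potentials. Here $\beta$ is arbitrary and the excluded set is $\{0\}$. The condition $s>0$ is tacit in \cite{BPH}. It is necessary, since $\muAC=0$ when $s=0$, by Lemma \ref{second}.
\end{bemerkung}

\section{Technical Proofs}\label{sec5}

The lemmata below use only the definitions of $m$, $\mup$ and $\sigd$, and none of the theorems of Section \ref{sec4}. Recall that the only non--zero entries of $v$ are $v(x\pm e_1,x)=\pm i$.

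\subsection{Total Mass of the Measure}

\begin{lemma}[Sum rule]\label{sumrule}\mbox{}\newline
One has $\int K\,\dd m=\sigd$.
\end{lemma}

\begin{proof}
Let $X$ be multiplication by $x_1$. The map $\partial A:=i[A,X]$, that is, $(\partial A)(x,y)=i(y_1-x_1)A(x,y)$, is a derivation of $\mathcal{A}$ with $\partial h=v$. Hence $\partial(h^n)=\sum_{p+q=n-1}h^pvh^q$. For any polynomial $P$, Equation (\ref{moments}) then gives
\begin{align*}
\int\frac{P(E)-P(E')}{E-E'}\,\dd m&=\T\big(v\,\partial(P(h))\big)\\
&=-\EE\big[P(h)(e_1,0)+P(h)(-e_1,0)\big]=-2\,\EE[P(h)(e_1,0)]\ .
\end{align*}
The last step uses translation invariance and the symmetry of $P(h)$. Now let $P\to f$ in $C^1(J)$. By the integral formula in (\ref{K}), the integrand tends uniformly to $-K$. The right--hand side tends to $-\sigd$.
\end{proof}

\begin{lemma}[Bound on the diamagnetic conductivity]\label{strong}\mbox{}\newline
With the convention $1/0=\infty$,
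\begin{equation*}
\sigd\leq\EE\left[\min\left\{1,\frac{4d}{\lambda\,|\omega(e_1)-\omega(0)|}\right\}\right]\ .
\end{equation*}
\end{lemma}

\begin{proof}
Put $G:=f(h)-1/2$, so that $\|G\|\leq1/2$ and $\sigd=2\,\EE[G(e_1,0)]$. From $[h,G]=0$ we get $\lambda[V_\omega,G]=[G,\Lap-2d]$, an operator of norm at most $2d$. Its $(e_1,0)$ entry is $\lambda(\omega(e_1)-\omega(0))\,G(e_1,0)$. Combine this with $|G(e_1,0)|\leq1/2$.
\end{proof}

\subsection{Moments and Support of the Measure}

Write $\mathcal{L}A:=[h,A]$ for $A\in\mathcal{A}$. By (\ref{trace}), $\T(A^*\mathcal{L}B)=\T((\mathcal{L}A)^*B)$. Together with (\ref{moments}), this shows that every real polynomial $P$ satisfies
\begin{equation}
\int P(E-E')^2\,\dd m=\T\big(v\,P(\mathcal{L})^2v\big)=\EE\sum_{x\in\Lat}\big|(P(\mathcal{L})v)(x,0)\big|^2\ .\label{square}
\end{equation}

\begin{lemma}[Second moment]\label{second}\mbox{}\newline
One has $\int(E-E')^2\,\dd m=4s^2\lambda^2$.
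\end{lemma}

\begin{proof}
Since $v$ commutes with $\Lap$, we have $\mathcal{L}v=\lambda[V_\omega,v]$. Its only possibly non--zero entries are
\begin{equation}
(\mathcal{L}v)(x\pm e_1,x)=\pm i\lambda\big(\omega(x\pm e_1)-\omega(x)\big)\ .\label{force}
\end{equation}
Each has mean square $2s^2\lambda^2$. Apply (\ref{square}) with $P(\nu)=\nu$.
\end{proof}

The last lemma is needed only to obtain $\mathbf{Q}(\mathbf{A})>0$ for every non--zero potential.

\begin{lemma}[Infinite support]\label{support}\mbox{}\newline
If $s,\lambda>0$, then $\mup$ is not concentrated on a finite set.
\end{lemma}

\begin{proof}
By (\ref{force}) and induction, $\mathcal{L}^nv$ has range $n$ for $n\geq1$. Let $w_n(x):=(\mathcal{L}^nv)(x+ne_1,x)$. The straight path is the only path of length $n+1$ from $x$ to $x+(n+1)e_1$, and the hopping amplitude is $-1$. Therefore $w_{n+1}(x)=w_n(x+e_1)-w_n(x)$. Starting from (\ref{force}), we obtain
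\begin{equation*}
w_n(0)=i\lambda\sum_{r=0}^n(-1)^{n-r}\binom{n}{r}\omega(re_1)\ ,\qquad\text{so}\qquad\EE\big[|w_n(0)|^2\big]\geq s^2\lambda^2
\end{equation*}
by independence. Let $P$ be a real monic polynomial of degree $n\geq2$. The lower order terms of $P(\mathcal{L})v$ have range $n-1$, so $(P(\mathcal{L})v)(ne_1,0)=w_n(0)$. By (\ref{square}) and $K>0$, it follows that $\int P^2\,\dd\mup>0$. As every finite set lies in the zero set of some such $P$, the claim follows.
\end{proof}

\end{document}
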